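\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bkap}{\bm{\kappa}}
\newcommand{\vv}{\bm{\mathfrak{v}}}
\newcommand{\kk}{\bm{\mathfrak{K}}}
\newcommand{\kpar}{{k_\parallel}}
\newcommand{\LA}{\mathcal{L}^A}
\newcommand{\LB}{\mathcal{L}^B}
\newcommand{\Ldw}{\mathcal{L}^{(\delta)}_{\rm dw}}
\newcommand{\pc}{\mathcal{PC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
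\newcommand{\eps}{\varepsilon}
\newcommand{\vF}{\upsilon_F}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Elliptic operators with honeycomb symmetry:\\ a short proof of the bifurcation of edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\LA=-\nabla\cdot A\nabla$ describe a honeycomb medium with a Dirac point. A theorem of Lee-Thorp, Weinstein and Zhu states that, under a spectral no-fold condition, a domain wall of strength $\delta$ and width $\delta^{-1}$ carries an edge state which bifurcates from that point. We give a short, self-contained proof. It uses no multiscale corrector, no splitting into near and far quasi-momenta, and no Lyapunov--Schmidt or Schur reduction. There are three steps:
a) The no-fold condition forces every function with energy near the Dirac energy to be a slow modulation of the two degenerate Bloch modes.
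b) By conservation of flux, the envelope satisfies the weak form of a one-dimensional Dirac equation, up to a small error.
c) Two choices of test function give the existence, uniqueness and asymptotics of the edge state.
The group velocity and a norm-resolvent expansion follow in a few lines.
\end{abstract}

\section{Introduction and Summary of Results}

\subsection{Introduction}

Transverse electric waves in a planar photonic crystal are governed by an operator $\LA=-\nabla\cdot A(\bx)\nabla$. If the crystal has honeycomb symmetry, two dispersion surfaces typically meet in a cone, a \emph{Dirac point}, above each vertex of the Brillouin zone \cite{FW,LWZ}. A symmetry-breaking perturbation $\pm\delta B(\bx)$ of $A(\bx)$ separates these surfaces. Haldane and Raghu \cite{HR} predicted that light is guided along a line across which the perturbation changes sign.

Lee-Thorp, Weinstein and Zhu \cite{LWZ} model such a line defect by
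\begin{equation}\label{Ldw}
\Ldw=-\nabla\cdot\big[A(\bx)+\delta\,\eta(\delta\kk_2\cdot\bx)B(\bx)\big]\nabla .
\end{equation}
Here the dual lattice vector $\kk_2$ is normal to the edge, and the \emph{domain wall} $\eta$ tends to $\pm\eta_\infty$ at $\pm\infty$. Their analysis culminates in the edge state theorem of \cite[\S6.4]{LWZ}: for small $\delta$, the zero mode of an effective Dirac operator $\D$ gives rise to a true eigenfunction of $\Ldw$, which propagates along the edge and decays away from it. The purpose of this article is to prove that theorem by an elementary argument.

\subsection{Main results}

\begin{enumerate}[(a)]
\item \emph{Edge states.} Theorem \ref{main} contains the edge state theorem of \cite{LWZ}, with the same errors: $O(\delta^2)$ for the energy and $O(\delta^{1/2})$ in $H^2$ for the state. It also shows that the eigenvalue is simple and is the only spectrum within distance $c_0|\delta|$ of the Dirac energy. The matrix $A$ may be complex. The quoted rates are for walls with bounded slope (see Remark \ref{slope}); existence and uniqueness hold for every continuous wall.

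\item \emph{Comparison with the Dirac operator.} The proof rests on one estimate, Proposition \ref{compare}. It assigns an envelope to \emph{every} function in the domain of $\Ldw$, and compares the action of $\Ldw$ on the function with the action of $\D$ on its envelope.

\item \emph{Group velocity and resolvent.} Corollary \ref{velocity} gives the group velocity formula of \cite[\S7]{LWZ}, with error $O(\delta)$ in place of $O(\delta^{1/2})$. Corollary \ref{resolvent} gives norm-resolvent convergence to $\D$, at rate $O(\delta)$ for walls with bounded slope.
\end{enumerate}

\subsection{Connections to earlier rigorous work}

The argument sketched in \cite{LWZ} adapts the proof of Fefferman, Lee-Thorp and Weinstein \cite{FLW} for Schr\"odinger operators. One builds a two-term multiscale approximation, expands the remainder in Bloch modes, and cuts the expansion at distance $\delta^\nu$ from the Dirac point. The far part is eliminated by a contraction, and the resulting nonlocal system for the near part is then solved.

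Drouot \cite{Dr} gave a second proof in the Schr\"odinger case, which combines a resolvent expansion with multiscale quasimodes. Drouot and Weinstein \cite{DW} obtained this expansion more directly by a Schur reduction, and allowed divergence-form perturbations. These papers also treat matters that we do not, namely expansions to all orders \cite{Dr} and armchair edges \cite{DW}. The resolvent expansion has recently been extended to irrational edges \cite{AW}. Sharp interfaces have been studied by layer potentials \cite{LLQZ,LLZ} and by spatial dynamics \cite{Sch}.

Several of our ingredients are borrowed. The operator $\D$, its zero mode and the symmetry computation of Section \ref{sec:dirac} come from \cite{FW,FLW,LWZ}, and the modulation operator $\J$ appears in \cite{Dr,DW}. Lemma \ref{envelope} is a first-order, sign-indefinite analogue of the fiberwise coercivity estimates of spectral homogenization \cite{BS,CKS}. Comparing forms on different spaces through an identification operator is the method of Post \cite{Post}. Schweizer \cite{Sch} also detects an interface eigenvalue through large solutions of the equation with a modulated Bloch mode as source, as we do in Step 1 below.

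The simplification comes from combining an a priori envelope estimate with the classical conservation of flux. Together they let us test the equation against uncorrected modulated Bloch modes. No corrector has to be constructed and no operator on the cylinder has to be inverted.

\subsection{Outline}

Section \ref{sec:prelim} lists the textbook facts that we use. Section \ref{sec:dirac} computes the two matrices attached to a Dirac point. The main theorem is stated and proved in Section \ref{sec:edge}, and the corollaries in Section \ref{sec:cor}. No result of the research papers cited above is used in the proofs.

\subsection{Notation and conventions}

\begin{enumerate}
\item $\Lambda_h$ is the equilateral triangular lattice, and $\vv_1,\vv_2$ is any basis of it. The edge is $\R\vv_1$. The dual basis satisfies $\kk_l\cdot\vv_j=2\pi\delta_{lj}$.
\item We use the coordinates $s=\kk_1\cdot\bx$ and $t=\kk_2\cdot\bx$. The period cell is $\Omega=\{0\le s,t<2\pi\}$, and $\Sigma=\R^2/\Z\vv_1$ is the cylinder.
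\item $\pc f(\bx)=\overline{f(-\bx)}$ and $\mathcal Rf(\bx)=f(R^*\bx)$, where $R$ is the clockwise rotation by $2\pi/3$. Also $\tau=e^{2\pi i/3}$ and $\sigma_3=\operatorname{diag}(1,-1)$.
\item For $\bkap\in\R^2$ put $\mathfrak z(\bkap)=\kappa^{(1)}+i\kappa^{(2)}$, so that $\mathfrak z(R\bkap)=\bar\tau\,\mathfrak z(\bkap)$. We write $\bkap\wedge\bkap'=\operatorname{Im}\big(\overline{\mathfrak z(\bkap)}\,\mathfrak z(\bkap')\big)$.
\item Inner products are antilinear in the first slot, the dot product is bilinear, and $\|\cdot\|$ is an $L^2$ norm. Positive constants $c,C$ may depend on $A$, $B$, $\eta$ and the edge, but not on $\delta$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ and $B$ are smooth, Hermitian, $\Lambda_h$-periodic $2\times2$ matrix functions, and $A$ is uniformly positive definite. We write $\LB=-\nabla\cdot B\nabla$.

\subsection{Floquet--Bloch theory}

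See \cite{Ku} for the following facts. Let $L^2_\bk$ be the space of locally square integrable $f$ with $f(\bx+\mathbf v)=e^{i\bk\cdot\mathbf v}f(\bx)$ for $\mathbf v\in\Lambda_h$, normed by integration over $\Omega$. On $L^2_\bk$ the operator $\LA$ has discrete spectrum $0\le E_1(\bk)\le E_2(\bk)\le\cdots$, and each $E_n$ is continuous in $\bk$.

Fix a vertex $\bK$ of the Brillouin zone. Then $\mathcal R$ is unitary and $\pc$ is antiunitary on $L^2_\bK$. The operator
\[
\LA(\bkap)=e^{-i\bkap\cdot\bx}\LA e^{i\bkap\cdot\bx}=-(\nabla+i\bkap)\cdot A(\nabla+i\bkap)
\]
acts in $L^2_\bK$ and has eigenvalues $E_n(\bK+\bkap)$.

Let $L^2_\kpar(\Sigma)$ consist of the $u$ with $u(\bx+\vv_1)=e^{i\kpar}u(\bx)$ and $\int_\Sigma|u|^2<\infty$. Except in Corollary \ref{velocity}, $\kpar=\bK\cdot\vv_1$. The associated Sobolev spaces are $H^r_\bK$ and $H^r_\kpar$, with $H^{-1}$ dual to $H^1$. Each $u\in L^2_\kpar$ has a unique decomposition
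\begin{equation}\label{floquet}
u(\bx)=\int_{-1/2}^{1/2}e^{i\lambda t}u_\lambda(\bx)\,d\lambda,\qquad u_\lambda\in L^2_\bK,\qquad \|u\|^2=\int_{-1/2}^{1/2}\|u_\lambda\|^2\,d\lambda .
\end{equation}
It turns $\LA$ into $\LA(\lambda\kk_2)$. For $r=\pm1$, the quantity $\|u\|^2_{H^r}$ is comparable to $\int\|u_\lambda\|^2_{H^r_\bK}\,d\lambda$.

\subsection{Perturbation theory and elliptic regularity}

\begin{itemize}
\item[(P)] \cite[Ch.~VII]{Kato} Let self-adjoint operators $H(\xi)$ be given by closed semibounded forms which have a common domain and are polynomial in $\xi$. An isolated eigenvalue of $H(0)$ of finite multiplicity splits into real-analytic branches. Their slopes at $\xi=0$ are the eigenvalues of the form $H'(0)$ restricted to the eigenspace.
\item[(E)] \cite[Ch.~4]{McL} If a matrix function $\tilde A$ on $\Sigma$ is Hermitian, bounded, uniformly positive and Lipschitz, then $-\nabla\cdot\tilde A\nabla$ has domain $H^2_\kpar$ and $\|u\|_{H^2}\le C(\|\nabla\cdot\tilde A\nabla u\|+\|u\|)$. The constant depends only on those bounds for $\tilde A$.
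\end{itemize}

\section{Dirac points}\label{sec:dirac}

\begin{definition}
The pair $(\bK,E_D)$ is a \emph{Dirac point} of $\LA$ if the following hold.
\begin{enumerate}
\item The nullspace of $\LA-E_D$ in $L^2_\bK$ has an orthonormal basis $\Phi_1$, $\Phi_2=\pc\,\Phi_1$, with $\mathcal R\Phi_1=\tau\Phi_1$ and $\mathcal R\Phi_2=\bar\tau\Phi_2$.
\item For some $\vF>0$, the two bands through $E_D$ equal $E_D\pm\vF|\bkap|(1+o(1))$ at $\bK+\bkap$, as $\bkap\to0$.
\end{enumerate}
\end{definition}

The hypotheses on the bulk are those of \cite{LWZ}.
\begin{itemize}
\item[(H1)] $\LA$ commutes with $\pc$ and $\mathcal R$, and $(\bK,E_D)$ is a Dirac point.
\item[(H2)] $\pc\,\LB=-\LB\,\pc$, and the real number $\vartheta=\ip{\Phi_1,\LB\Phi_1}$ is not zero.
\end{itemize}

Let $M_{jl}(\bkap)$ be the part of $\ip{\Phi_j,\LA(\bkap)\Phi_l}$ which is linear in $\bkap$. The matrix $M(\bkap)$ is Hermitian, and
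\begin{equation}\label{Mdef}
iM_{jl}(\bkap)=\int_\Omega\Big(\overline{\Phi_j}\;\bkap\cdot A\nabla\Phi_l-\Phi_l\,\overline{\nabla\Phi_j}\cdot A\bkap\Big)\,d\bx .
\end{equation}

\begin{proposition}\label{matrices}
For a suitable choice of the phase of $\Phi_1$, which we fix from now on,
\[
M(\bkap)=\vF\begin{pmatrix}0&\mathfrak z(\bkap)\\ \overline{\mathfrak z(\bkap)}&0\end{pmatrix},
\qquad
\big(\ip{\Phi_j,\LB\Phi_l}\big)_{j,l}=\vartheta\,\sigma_3 .
\]
\end{proposition}

\begin{proof}
Since $\mathcal R\LA(\bkap)=\LA(R\bkap)\mathcal R$, we have $M_{jj}(\bkap)=M_{jj}(R\bkap)$ and $M_{12}(\bkap)=\tau M_{12}(R\bkap)$. Each entry is a linear combination of $\mathfrak z$ and $\bar{\mathfrak z}$. Hence $M_{jj}=0$ and $M_{12}=m\,\mathfrak z$ for some $m\in\C$. Multiplying $\Phi_1$ by $e^{i\phi}$ multiplies $m$ by $e^{-2i\phi}$, so we may take $m\ge0$. By (P), the two bands have slopes $\pm m|\bkap|$ along $\R\bkap$. Thus $m=\vF$.

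The antiunitary map $\pc$ exchanges $\Phi_1$ and $\Phi_2$ and anticommutes with $\LB$. So $\ip{\Phi_j,\LB\Phi_l}=-\ip{\Phi_{3-l},\LB\Phi_{3-j}}$, which gives the second formula.
\end{proof}

\section{Edge states}\label{sec:edge}

\subsection{The domain wall and the no-fold condition}

We make two further hypotheses. The first follows from the spectral no-fold condition of \cite{LWZ}.
\begin{itemize}
\item[(H3)] $E_n(\bK+\lambda\kk_2)\ne E_D$ for all $n\ge1$ and $0<|\lambda|\le1/2$.
\item[(H4)] $\eta:\R\to\R$ is continuous, and $\eta(\zeta)\to\pm\eta_\infty$ as $\zeta\to\pm\infty$, where $\eta_\infty>0$.
\end{itemize}
For small $\delta$ the coefficient matrix in \eqref{Ldw} is uniformly positive. We realize $\Ldw$ as the self-adjoint operator in $L^2_\kpar(\Sigma)$ with form domain $H^1_\kpar$. An \emph{edge state} is an eigenfunction of this operator. Errors will be measured by
\[
\eps=\eps(\delta)=|\delta|+\sup_{|\zeta-\zeta'|\le2\pi|\delta|}|\eta(\zeta)-\eta(\zeta')| .
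\]
By (H4), $\eta$ is uniformly continuous, so $\eps\to0$ as $\delta\to0$. If $\eta$ is Lipschitz, then $\eps\le C|\delta|$.

\subsection{The effective Dirac operator}

Write $M=M(\kk_2)$. The operator
\[
\D=-iM\partial_\zeta+\vartheta\,\eta(\zeta)\,\sigma_3
\]
is self-adjoint in $L^2(\R;\C^2)$, with domain $H^1$. Put
\begin{equation}\label{zeromode}
\alpha(\zeta)=\gamma\,e^{-\Theta(\zeta)}\chi,\qquad
\Theta(\zeta)=\frac{|\vartheta|}{\vF|\kk_2|}\int_0^\zeta\eta,\qquad
\chi=\frac1{\sqrt2}\begin{pmatrix}i\,\mathfrak z(\kk_2)/|\kk_2|\\-\sgn\vartheta\end{pmatrix}.
\end{equation}
By (H4), $\alpha$ decays exponentially. We choose $\gamma>0$ so that $\|\alpha\|=1$.

\begin{lemma}\label{ode}
We have $\D\alpha=0$. For every $g\in L^2(\R;\C^2)$ orthogonal to $\alpha$, there is $b\in H^1$ with $\D b=g$ and $\|b\|_{H^1}\le C\|g\|$.
\end{lemma}

\begin{proof}
The matrix $S=i\sgn(\vartheta)M\sigma_3/(\vF|\kk_2|)$ is Hermitian with eigenvalues $\pm1$. It satisfies $S\chi=\chi$ and $MS=-SM$. We have $\D=-iM(\partial_\zeta+\Theta'S)$, so $\D\alpha=0$.

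Put $h=iM^{-1}g$. In an orthonormal eigenbasis of $S$, the equation $\D b=g$ reads $b_\pm'\pm\Theta'b_\pm=h_\pm$. As $M$ exchanges the two eigenspaces, $g\perp\alpha$ means $\int e^{-\Theta}h_-=0$. A solution is therefore
\begin{align*}
b_+(\zeta)&=\int_0^\zeta e^{\Theta(y)-\Theta(\zeta)}h_+(y)\,dy,\\
b_-(\zeta)&=\int_{-\infty}^\zeta e^{\Theta(\zeta)-\Theta(y)}h_-(y)\,dy=-\int_\zeta^\infty e^{\Theta(\zeta)-\Theta(y)}h_-(y)\,dy .
\end{align*}
Use the first formula for $b_-$ when $\zeta<0$ and the second when $\zeta>0$. Then every kernel has the form $e^{\Theta(y_1)-\Theta(y_2)}$ with $y_1$ between $0$ and $y_2$. By (H4) this is at most $Ce^{-c|y_1-y_2|}$. Young's inequality bounds $\|b\|$, and the equation bounds $\|b'\|$.
\end{proof}

\subsection{The main theorem}

For $a=(a_1,a_2)$ we write $a\cdot\Phi=a_1\Phi_1+a_2\Phi_2$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}, and let $\kpar=\bK\cdot\vv_1$. There are $\delta_0,c_0,C>0$ such that the following holds for $0<|\delta|<\delta_0$.
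\begin{enumerate}
\item The spectrum of $\Ldw$ in $[E_D-c_0|\delta|,E_D+c_0|\delta|]$ consists of one simple eigenvalue $E^\delta$. It has an eigenfunction $\Psi^\delta$ with
\[
|E^\delta-E_D|\le C|\delta|\,\eps,\qquad \big\|\Psi^\delta-\alpha(\delta\kk_2\cdot\bx)\cdot\Phi\big\|\le C|\delta|^{-1/2}\eps .
\]
The branch $\delta\mapsto(E^\delta,\Psi^\delta)\in\R\times L^2_\kpar$ is continuous.
\item If $\eta$ is Lipschitz, then $\Psi^\delta\in H^2_\kpar(\Sigma)$, and
\[
|E^\delta-E_D|\le C\delta^2,\qquad \big\|\Psi^\delta-\alpha(\delta\kk_2\cdot\bx)\cdot\Phi\big\|_{H^2_\kpar}\le C|\delta|^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{slope}
Part 2 is the statement of \cite[\S6.4]{LWZ}. A bound on $\eta'$ is not written into the definition of a domain wall there, but it is implicit: the proof uses that $\nabla\cdot\eta B\nabla$ maps $H^2$ boundedly into $L^2$. We have made the bound explicit. Without it we assert part 1 only.
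\end{remark}

\begin{remark}
The theorem places no restriction on the size of $\eta$ in the transition region. The edge state therefore survives large localized changes of the wall, with $\delta_0$ depending on the wall. This is the topological protection asserted in \cite{LWZ}.
\end{remark}

Replacing $(\delta,\eta(\zeta))$ by $(-\delta,-\eta(-\zeta))$ changes neither $\Ldw$ nor $\alpha(\delta t)$. So from now on $\delta>0$ is small. Define
\[
T=\frac{\Ldw-E_D}{\delta},\qquad (\J a)(\bx)=\sqrt{2\pi\delta}\;a(\delta t)\cdot\Phi(\bx).
\]
The functions $\Phi_j$ and their derivatives are bounded. Hence $\J:L^2(\R;\C^2)\to L^2_\kpar$ and $\J:H^1\to H^1_\kpar$ are bounded uniformly in $\delta$. The following estimate is the heart of the proof.

\begin{proposition}\label{compare}
For all $a,b\in H^1(\R;\C^2)$,
\begin{equation}\label{isometry}
|\ip{\J b,\J a}-\ip{b,a}|\le C\eps\,\|b\|_{H^1}\|a\|_{H^1}.
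\end{equation}
Let $u$ be in the domain of $T$, and put $N=\|u\|+\|Tu\|$. Then there is an envelope $a\in H^1(\R;\C^2)$ such that
\begin{gather}
\|a\|_{H^1}\le CN,\qquad \|u-\J a\|_{H^1}\le C\delta N,\label{close}\\
|\ip{\J b,Tu}-\ip{\D b,a}|\le C\eps N\,\|b\|_{H^1}\qquad\text{for all }b\in H^1(\R;\C^2).\label{weak}
\end{gather}
\end{proposition}

We first deduce the theorem. Proposition \ref{compare} is proved in Section \ref{sec:compare}.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{isometry}, $\|\J\alpha\|=1+O(\eps)$.

\smallskip
\emph{Step 1: $T$ has spectrum near $0$.} Let $d=\operatorname{dist}(0,\operatorname{spec}T)$. If $d>0$, apply \eqref{weak} with $u=T^{-1}\J\alpha$ and $b=\alpha$. Since $\D\alpha=0$, this gives
\[
\|\J\alpha\|^2\le C\eps\,(d^{-1}+1)\,\|\J\alpha\| .
\]
Hence $d\le C\eps$.

\smallskip
\emph{Step 2: this spectrum is one simple eigenvalue.} Let $u$ be in the domain of $T$. Write its envelope as $a=\rho\alpha+g$, with $\rho\in\C$ and $g\perp\alpha$. Take $b$ from Lemma \ref{ode}. By \eqref{weak},
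\[
\|g\|^2=\ip{\D b,a}\le C\|g\|\,\big(\|Tu\|+\eps\|u\|\big).
\]
Since $u-\rho\J\alpha=(u-\J a)+\J g$, we conclude from \eqref{close} that
\begin{equation}\label{key}
\|u-\rho\,\J\alpha\|\le C_1\big(\|Tu\|+\eps\|u\|\big).
\end{equation}
Put $c_0=1/(2C_1)$. If the spectral subspace of $T$ for $[-c_0,c_0]$ had dimension at least two, it would contain a unit vector $u\perp\J\alpha$. Then \eqref{key} would give $1\le\frac12+C_1\eps$, which is false for small $\delta$. By Step 1 the subspace is not zero. So it is spanned by a unit vector $u$ with $Tu=\mu u$ and $|\mu|\le C\eps$. Set $E^\delta=E_D+\delta\mu$.

\smallskip
\emph{Step 3: the eigenfunction.} For this $u$, \eqref{key} gives $\|u-\rho\J\alpha\|\le C\eps$, and so $|\rho|\ge1/2$. Let $\psi$ be the orthogonal projection of $\J\alpha$ onto $\C u$. Then
\[
\|\psi-\J\alpha\|\le\|\rho^{-1}u-\J\alpha\|\le C\eps .
\]
The function $\Psi^\delta=(2\pi\delta)^{-1/2}\psi$ satisfies the bound in part 1. By (H4), the coefficients of $\Ldw$ are continuous in $\delta>0$ for the supremum norm. The isolated simple eigenvalue and its projection are therefore continuous in $\delta$, and so is $\Psi^\delta$.

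Now let $\eta$ be Lipschitz. Then $\eps\le C\delta$ and $\alpha\in H^2$. Because $(\LA-E_D)\Phi_j=0$, every term in $(\Ldw-E_D)\J\alpha$ carries a factor $\delta$, and this function has norm $O(\delta)$. Also $(\Ldw-E_D)\psi=\delta\mu\psi$. The constant in (E) is uniform in $\delta$, so
\begin{equation}\label{H2}
\|\psi-\J\alpha\|_{H^2}\le C\big(\|(\Ldw-E_D)(\psi-\J\alpha)\|+\|\psi-\J\alpha\|\big)\le C\delta .
\end{equation}
Dividing by $\sqrt{2\pi\delta}$ proves part 2.
\end{proof}

\subsection{Proof of Proposition \ref{compare}}\label{sec:compare}

We need two lemmas. The first constructs the envelope, and is the only place where the no-fold condition enters.

\begin{lemma}\label{envelope}
For every $u\in H^1_\kpar$ there is $a\in H^1(\R;\C^2)$ with $\|a\|\le\|u\|$ and
\[
\delta\|a'\|+\|u-\J a\|_{H^1}\le C\,\|(\LA-E_D)u\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
For $|\lambda|\le1/2$ let $L_\lambda=\LA(\lambda\kk_2)-E_D$. The distance from $0$ to its spectrum is continuous in $\lambda$. It is positive for $\lambda\neq0$ by (H3), and asymptotic to $\vF|\kk_2||\lambda|$ as $\lambda\to0$ by (H1). So it is at least $c|\lambda|$. After decreasing $c$, every eigenvalue $E$ of $\LA(\lambda\kk_2)$ satisfies $|E-E_D|\ge c|\lambda|(1+E)$.

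The operators $(1+\LA(\lambda\kk_2))^{\pm1/2}$ define norms equivalent to those of $H^{\pm1}_\bK$, uniformly in $\lambda$. Expanding $v\in H^1_\bK$ in eigenfunctions therefore gives
\begin{equation}\label{fiber1}
|\lambda|\,\|v\|_{H^1}\le C\|L_\lambda v\|_{H^{-1}} .
\end{equation}
Let $P$ be the orthogonal projection onto $\ker L_0=\operatorname{span}\{\Phi_1,\Phi_2\}$. The nonzero eigenvalues of $L_0$ are bounded away from $0$, and $L_\lambda-L_0:H^1_\bK\to H^{-1}_\bK$ has norm $O(|\lambda|)$. Hence, by \eqref{fiber1},
\begin{equation}\label{fiber2}
\|v-Pv\|_{H^1}\le C\|L_0v\|_{H^{-1}}\le C\|L_\lambda v\|_{H^{-1}}+C|\lambda|\,\|v\|_{H^1}\le C\|L_\lambda v\|_{H^{-1}} .
\end{equation}
Decompose $u$ as in \eqref{floquet}. Write $Pu_\lambda=\hat a(\lambda)\cdot\Phi$, and define $a$ by
\[
\sqrt{2\pi\delta}\;a(\delta t)=\int_{-1/2}^{1/2}e^{i\lambda t}\,\hat a(\lambda)\,d\lambda .
\]
Then $(u-\J a)_\lambda=u_\lambda-Pu_\lambda$. By Plancherel's theorem, $\|a\|=\|\hat a\|\le\|u\|$ and $\delta\|a'\|=\|\lambda\hat a\|$. It remains to square \eqref{fiber1} and \eqref{fiber2} with $v=u_\lambda$, and integrate over $\lambda$.
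\end{proof}

For a smooth $\Lambda_h$-periodic function $G$, define its cross-sectional integral
\[
G^\flat(t)=\frac{|\Omega|}{2\pi}\int_0^{2\pi}G\,ds .
\]
This function is $2\pi$-periodic, with mean value $\int_\Omega G$. For $f\in L^1(\R)$, Fubini's theorem gives
\begin{equation}\label{fubini}
2\pi\delta\int_\Sigma f(\delta t)\,G(\bx)\,d\bx=\int_\R f(\zeta)\,G^\flat(\zeta/\delta)\,d\zeta .
\end{equation}

\begin{lemma}\label{average}
Let $\theta=1$ or $\theta=\eta$. For $f\in W^{1,1}(\R)$,
\[
\Big|\,2\pi\delta\int_\Sigma(\theta f)(\delta t)\,G\,d\bx-\int_\Omega G\;\int_\R\theta f\,\Big|\le C_G\,\eps\,\|f\|_{W^{1,1}} .
\]
\end{lemma}

\begin{proof}
By \eqref{fubini}, the difference is $\int(\theta f)(\zeta)\,h(\zeta/\delta)\,d\zeta$, where $h=G^\flat-\int_\Omega G$ is bounded and has mean zero. Cut $\R$ into intervals $I$ of length $2\pi\delta$. On each $I$ we may subtract from $\theta f$ its value at an endpoint without changing the integral. What remains of $\theta f$ is at most $\eps|f(\zeta)|+C\int_I|f'|$ in modulus. Integrate over $I$ and sum.
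\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
We have $\|\overline{b_j}a_l\|_{W^{1,1}}\le C\|b\|_{H^1}\|a\|_{H^1}$. So \eqref{isometry} is Lemma \ref{average} with $f=\overline{b_j}a_l$, $\theta=1$ and $G=\overline{\Phi_j}\Phi_l$.

For $v\in H^1_\kpar$ and $u$ in the domain of $T$, we have $\ip{v,Tu}=\delta^{-1}q(v,u)+p(v,u)$, where
\[
q(v,u)=\int_\Sigma\big(\overline{\nabla v}\cdot A\nabla u-E_D\,\bar vu\big),\qquad
p(v,u)=\int_\Sigma\eta(\delta t)\,\overline{\nabla v}\cdot B\nabla u .
\]

\emph{The envelope.} Taking $v=u$ and using ellipticity gives $\|u\|_{H^1}\le CN$. Then $|q(v,u)|\le C\delta N\|v\|_{H^1}$ for all $v$; that is, $\|(\LA-E_D)u\|_{H^{-1}}\le C\delta N$. Lemma \ref{envelope} now provides $a$ satisfying \eqref{close}. Put $w=u-\J a$.

\smallskip
\emph{The mass term.} We have $|p(\J b,w)|\le C\delta N\|b\|_{H^1}$. In $p(\J b,\J a)$, the terms in which a derivative falls on $a$ or $b$ obey the same bound. To the remaining terms we apply Lemma \ref{average} with $f=\overline{b_j}a_l$, $\theta=\eta$ and $G=\overline{\nabla\Phi_j}\cdot B\nabla\Phi_l$. By Proposition \ref{matrices},
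\begin{equation}\label{mass}
p(\J b,u)=\ip{\vartheta\eta\sigma_3b,a}+O\big(\eps N\|b\|_{H^1}\big).
\end{equation}

\emph{The kinetic term.} Let $f=f(t)$ be smooth with compact support, and let $v$ be $\kpar$-pseudo-periodic and locally $H^1$. Since $\LA\Phi_j=E_D\Phi_j$, we have $q(\Phi_j,\bar fv)=0$. Subtracting this from $q(f\Phi_j,v)$ cancels the terms in which $f$ is not differentiated, and leaves
\begin{equation}\label{flux}
q(f\Phi_j,v)=\int_\Sigma\overline{f'(t)}\;W_j(v),\qquad
W_j(v)=\overline{\Phi_j}\;\kk_2\cdot A\nabla v-v\,\overline{\nabla\Phi_j}\cdot A\kk_2 .
\end{equation}
For $v=\Phi_l$ the left side vanishes for every $f$. So the flux $W_j(\Phi_l)^\flat$ is independent of $t$, and equals its mean value. By \eqref{Mdef},
\begin{equation}\label{conserved}
W_j(\Phi_l)^\flat\equiv iM_{jl}.
\end{equation}
For $v\in H^1_\kpar$, the identity \eqref{flux} extends by density to $f\in H^1(\R)$. Thus
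\[
\delta^{-1}q(\J b,u)=\sqrt{2\pi\delta}\,\sum_j\int_\Sigma\overline{b_j'(\delta t)}\;W_j(u).
\]
The product rule and \eqref{close} give
\[
W_j(u)=\sqrt{2\pi\delta}\,\sum_l a_l(\delta t)\,W_j(\Phi_l)+r_j,\qquad
\|r_j\|\le C\big(\delta\|a'\|+\|w\|_{H^1}\big)\le C\delta N .
\]
By \eqref{fubini} and \eqref{conserved}, the leading term contributes exactly $i\int\overline{b'}\cdot Ma\,d\zeta$. There is no averaging error, and this is why no second derivative of $b$ is needed. The $r_j$ are handled by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{kinetic}
\delta^{-1}q(\J b,u)=\ip{-iMb',a}+O\big(\delta N\|b'\|\big).
\end{equation}
Adding \eqref{mass} and \eqref{kinetic} gives \eqref{weak}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Edge state dispersion curves and the resolvent}\label{sec:cor}

\begin{corollary}\label{velocity}
Assume {\rm(H1)--(H4)} with $\eta$ Lipschitz, and fix a small $\delta>0$. Then $E^\delta$ extends to a real-analytic curve $E^\delta(\kpar)$ of simple eigenvalues for $\kpar$ near $\bK\cdot\vv_1$, and
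\[
\frac{dE^\delta}{d\kpar}(\bK\cdot\vv_1)=-\sgn(\vartheta)\,\frac{\vF}{2\pi}\,\frac{\kk_2\wedge\kk_1}{|\kk_2|}+O(\delta).
\]
\end{corollary}

\begin{proof}
Conjugation by $e^{i\xi s/2\pi}$ carries the problem at $\kpar=\bK\cdot\vv_1+\xi$ to the space at $\xi=0$, and replaces $\nabla$ by $\nabla+i\xi\kk_1/2\pi$. By (P), the isolated simple eigenvalue continues analytically. Its slope is
\[
\frac1{\pi\|\psi\|^2}\operatorname{Im}\int_\Sigma\bar\psi\;\kk_1\cdot\big(A+\delta\eta(\delta t)B\big)\nabla\psi .
\]
By \eqref{H2}, we may replace $\psi$ by $\J\alpha$ and drop $B$, at a cost $O(\delta)$. Lemma \ref{average} and \eqref{Mdef} then give $\frac1{2\pi}\,\bar\chi\cdot M(\kk_1)\chi+O(\delta)$. Finally, Proposition \ref{matrices} and \eqref{zeromode} give
\[
\bar\chi\cdot M(\kk_1)\chi=-\sgn(\vartheta)\,\vF\,\frac{\kk_2\wedge\kk_1}{|\kk_2|}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} needed no resolvent expansion, but Proposition \ref{compare} also yields one. In the present scaling, the corresponding Schr\"odinger result of \cite{Dr} has remainder $O(\delta^{2/3})$.

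\begin{corollary}\label{resolvent}
Assume {\rm(H1)--(H4)}, and let $z\in\C\setminus\operatorname{spec}\D$. For small $\delta>0$, the operator $T-z$ is invertible and
\[
\big\|(T-z)^{-1}-\J(\D-z)^{-1}\J^*\big\|_{L^2\to L^2}\le C_z\,\eps .
\]
\end{corollary}

\begin{proof}
Let $u$ be in the domain of $T$, with envelope $a$, and put $F=(T-z)u$. Given $g\in L^2(\R;\C^2)$, let $b=(\D-\bar z)^{-1}g$, so that $\|b\|_{H^1}\le C_z\|g\|$. By \eqref{isometry}--\eqref{weak},
\[
|\ip{\J b,F}-\ip{g,a}|\le C_z\,\eps N\|g\| .
\]
Since $g$ is arbitrary, $\|(\D-z)^{-1}\J^*F-a\|\le C_z\eps N$. With \eqref{close}, this gives
\[
\|u-\J(\D-z)^{-1}\J^*F\|\le C_z\,\eps\,(\|u\|+\|F\|).
\]
For small $\delta$ it follows that $\|u\|\le C_z\|F\|$. As $T$ is self-adjoint, $T-z$ is invertible, and the last display is the claimed bound.
\end{proof}

\end{document}
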